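\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\poly}{\mathrm{poly}}

\title{Sublinear Path Cover and TSP via a One-Step Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Roghani, Rubinstein, and Saberi proved that the size of a maximum path cover can be estimated within a factor of $1/2-\eps$ and an additive error of $\eps n$ in $\widetilde O(n)$ time, given the adjacency matrix. We give a short, self-contained proof of their theorem.

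We build a greedy matching in $T=O_\eps(n)$ rounds, each described by one random number and one random bit. The natural recursive test of whether a random vertex is matched then takes at most $T$ steps in expectation. The reason is that the expected cost of one more round is a supermartingale, which a three-line calculation verifies. This replaces the permutation charging argument, the parallel depth theorem, the lazy generation of ranks, and the matrix-to-list reduction of the original proof. We also derive the $(3/2+\eps)$-approximation for $(1,2)$-TSP and the $(11/6+\eps)$-approximation for graphic TSP.
\end{abstract}

\section{Introduction}

An instance of the metric \emph{traveling salesman problem} (TSP) on $n$ points has $\Theta(n^2)$ distances, and a \emph{sublinear time} algorithm must estimate the optimal tour cost without reading most of them. Czumaj and Sohler~\cite{CS09} obtained a $(2+\eps)$-approximation in $\widetilde O(n)$ time. Chen, Kannan, and Khanna~\cite{CKK20} went below $2$ for $(1,2)$-TSP and graphic TSP. The best near-linear time guarantees we know for these two problems are due to Behnezhad, Roghani, Rubinstein, and Saberi~\cite{BRRS}. Both come from one theorem about path covers, and this paper gives a simpler proof of that theorem.

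\paragraph{Maximum Path Cover:} Let $\rho(G)$ be the largest number of edges in a union of vertex-disjoint paths of $G$. The main theorem of~\cite{BRRS} (their Result~1, stated formally in their Section~6) computes in $\widetilde O(n\cdot\poly(1/\eps))$ time an estimate between $(\frac12-\eps)\rho(G)-\eps n$ and $\rho(G)$, with high probability. We prove it in the following form.

\begin{result}[Formally as Theorem~\ref{thm:main}]\label{res:main}
Given the adjacency matrix of $G$, one can compute in worst-case time $O(n\log n\cdot\eps^{-3}\log(1/\eps))$ a number that with high probability lies between $\rho(G)/2-\eps n$ and $\rho(G)$.
\end{result}

The additive term is necessary, since finding a single hidden edge takes $\Omega(n^2)$ queries. Sections~\ref{sec:meta}--\ref{sec:est} contain the whole proof. Its only outside tools are the inequalities of Markov, Chebyshev, and Hoeffding. Table~\ref{tab} compares it with the original.

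\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.5cm}|p{7.2cm}|p{4.9cm}|}
\hline
Step & Proof in \cite{BRRS} & This proof\\ \hline\hline
Greedy process & Independent set in a conflict graph that is not a line graph & Ordinary matching\\ \hline
Query bound & Rotation of ranks along query trails, analysis of branching trails, and the parallel depth theorem of \cite{BFS12} & One supermartingale (Lemma~\ref{lem:cost})\\ \hline
Randomness & Edge ranks generated lazily by a data structure extending \cite{Beh21} & One array, drawn in advance\\ \hline
Matrix access & Reduction to adjacency lists of a padded graph on $\Theta(n^2/\eps)$ vertices & No reduction\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\paragraph{$(1,2)$-TSP and Graphic TSP:} For completeness we also derive the two near-linear time applications in~\cite{BRRS}, following the reductions given there.

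\begin{result}[Formally as Theorems~\ref{thm:12} and~\ref{thm:graphic}]
In $O(n\log n\cdot\poly(1/\eps))$ time, one can with high probability estimate the cost of $(1,2)$-TSP within a factor of $3/2+\eps$, and the cost of graphic TSP within a factor of $11/6+\eps$.
\end{result}

The lower bounds and the slightly subquadratic algorithm of~\cite{BRRS} do not depend on Result~\ref{res:main}, and we do not revisit them.

\paragraph{Further related work:} Recursive simulation of greedy algorithms is due to Nguyen and Onak~\cite{NO08}. Yoshida, Yamamoto, and Ito~\cite{YYI09} bounded its average cost for independent sets. Behnezhad~\cite{Beh21} proved a near-optimal bound for matchings by combining their charging method with a bound on parallel depth. The analysis in~\cite{BRRS} takes this route, as does a recent version for multigraphs~\cite{MRTV26}.

The closest work in technique is by Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM24,DMM26}, who reproved the bound of~\cite{YYI09} with a supermartingale that counts query paths. The idea of bounding a greedy recursion by a supermartingale is theirs. Their theorem bounds the total number of calls by the number of edges of the graph in which the independent set is computed. For the line graph of a dense graph this is $\Theta(n^3)$, whereas we need a total of about $n^2$. We use a different process and a different potential.

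More is known with $n^{2-\Omega(1)}$ time. Alipour and Nowzari~\cite{AN26} reach a factor of about $0.586$ for path cover by a reduction to the matching estimator of~\cite{BKS23}. Azarmehr and Behnezhad~\cite{AB26} go below factor $2$ for general metric TSP. Neither result gives near-linear time.

\section{Technical Overview}

We start from a construction of~\cite{BRRS}. Every vertex $v$ gets two \emph{ports} $v^0$ and $v^1$. An edge may join any two ports of its endpoints except the two $1$-ports, and joining the two $0$-ports is made much more likely than the other choices. This bias makes cycles rare, and a degree count gives the factor $1/2$. Both arguments are adapted from~\cite{BRRS}. We change three things.

First, we allow an edge of $G$ to be used twice. A doubled edge is just a cycle of length two, and it is rare for the same reason as any other cycle. The process thereby becomes an ordinary greedy matching on the ports.

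Second, we do not order the edges by a random permutation. We number the vertices modulo $n$, and in each round pair $v$ with $s-v$ for a random $s$, as in a round-robin tournament. A port finds its partner in any round with one subtraction, and tests the pair with one matrix query.

Third, we follow the cost of the local simulation forward in time. Take a possible pair $xy$ of unmatched ports. The next round may make the test at $y$ more expensive, and $x$ would later pay for this when it asks about $y$. The next round may also match $x$, after which $x$ never pays again. Summed over all pairs, the expected increase and the expected saving are equal. The calculation needs only that the rounds are independent, identically distributed matchings. Correlations within a round do no harm, which is why the round-robin schedule suffices.

\paragraph{Implications for TSP:} In both metrics a small path cover forces a long tour. A large path cover gives a short tour in $(1,2)$-TSP, and also in graphic TSP if few of its edges are bridges.

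\section{Preliminaries}

\paragraph{Problem Definition:} The graph $G=(V,E)$ is simple, with $V=\mathbb Z_n$ and $n\ge3$. A query asks whether $uv\in E$. Queries, arithmetic operations, and draws of a uniform integer from a range take unit time. A \emph{path cover} is an acyclic subgraph of maximum degree at most two, and $\rho=\rho(G)$ is the largest number of edges in one. Throughout, $0<\eps\le1/2$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-a}$, for any constant $a\geq 1$ fixed in advance.

In the TSP problems a query returns a distance $d(u,v)$, the graph $G$ consists of the pairs at distance $1$, and $\tau\ge n$ is the optimal tour cost. In $(1,2)$-TSP all other pairs are at distance $2$. In graphic TSP, $G$ is connected and $d$ is its shortest-path metric.

\paragraph{Probabilistic Tools:} Besides the inequalities of Markov and Chebyshev, we use the following.

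\begin{proposition}[Hoeffding's inequality]
The average of $k$ independent $[0,1]$-valued random variables exceeds its expectation by $\lambda>0$ or more with probability at most $e^{-2k\lambda^2}$. The same bound holds for deviations downward.
\end{proposition}

\section{A Meta Algorithm for Maximum Path Cover}\label{sec:meta}

The \emph{port graph} $H$ has the $2n$ vertices $v^i$, for $v\in V$ and $i\in\{0,1\}$. For each $uv\in E$ it has one \emph{pure} edge $u^0v^0$ and two \emph{mixed} edges $u^0v^1$ and $u^1v^0$. A port is \emph{free} in a matching if no edge of the matching covers it. Fix an integer $K\ge2$ and let $T=\lceil Kn\ln K\rceil$.

\begin{algorithm}[H]
\caption{Greedy matching of ports in rounds.}\label{alg:greedy}
$M_0\gets\emptyset$.\\
\For{$t=1,\dots,T$}{
Independently draw a uniform $s_t\in\mathbb Z_n$ and a bit $b_t$ with $\Pr[b_t=1]=1/K$.\\
Let the \emph{partner} of $v^i$ be $\sigma_t(v^i)=(s_t-v)^{i\oplus b_t}$.\\
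Let $R_t$ be the set of edges of $H$ that join a port to its partner.\\
$M_t\gets M_{t-1}\cup\{xy\in R_t:\ x\text{ and }y\text{ are free in }M_{t-1}\}$.
}
\Return $M=M_T$.
\end{algorithm}

Since $\sigma_t$ is an involution, $R_t$ is a matching, and hence so is $M_t$. For $uv\in E$, the set $R_t$ contains the pure edge $u^0v^0$ exactly when $(s_t,b_t)=(u+v,0)$, which has probability $\frac{K-1}{Kn}$. It contains the two mixed edges exactly when $(s_t,b_t)=(u+v,1)$, which has probability $\frac1{Kn}$.

\begin{lemma}\label{lem:lower}
$\E|M|\ge(1-1/K)\,\rho/2$.
\end{lemma}
\begin{proof}
Let $m(v)$ be the number of ports of $v$ covered by $M$, and fix $uv\in E$. Except with probability $(1-\frac1{Kn})^T\le1/K$, some $R_t$ contains the disjoint edges $u^0v^1$ and $u^1v^0$. After that round each of them has a covered endpoint, so $m(u)+m(v)\ge2$. Summing over a maximum path cover $P$, whose degrees are at most two, gives
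\[
2(1-1/K)\rho\ \le\ \E\sum_{uv\in P}\bigl(m(u)+m(v)\bigr)\ \le\ 2\,\E\sum_{v\in V}m(v)\ =\ 4\,\E|M|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
$\E|M|\le\rho+2n/K$.
\end{lemma}
\begin{proof}
Call a mixed edge $u^0v^1$ added in round $t$ \emph{early} if $v^0$ is free in $M_{t-1}$. Delete the early edges from $M$ and identify the two ports of each vertex. This gives a multigraph on $V$ of maximum degree at most two.

Suppose it has a cycle of length $\ell\ge2$. The $\ell$ edges of the cycle cover all $\ell$ of its $1$-ports, and no edge covers two $1$-ports, so all of these edges are mixed. Choose one of them, $u^0v^1$, whose round $t$ is smallest. The port $v^0$ is covered by another edge of the cycle, which was added in round $t$ or later. Thus $u^0v^1$ is early, a contradiction. The multigraph is therefore a path cover of $G$, and at most $\rho$ edges of $M$ are not early.

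To count the early edges, condition on the rounds before $t$. Let $z$ be the number of edges $uv\in E$ with both $u^0$ and $v^0$ free in $M_{t-1}$. In expectation, round $t$ adds exactly $z\frac{K-1}{Kn}$ pure edges. Early edges can arise only from the same $z$ edges of $G$, so it adds at most $\frac{2z}{Kn}$ early edges in expectation. Now sum over $t$. As $M$ has at most $n/2$ pure edges, the expected number of early edges is at most $\frac2{K-1}\cdot\frac n2\le\frac{2n}K$.
\end{proof}

\section{A Local Query Process and its Complexity}\label{sec:query}

We never run Algorithm~\ref{alg:greedy} in full. We store only the pairs $(s_t,b_t)$ and use the following recursion, which is the oracle of~\cite{Beh21} adapted to rounds. It does no caching.

\begin{algorithm}[H]
\caption{$\Free(x,t)$ decides whether port $x$ is free in $M_t$.}\label{alg:free}
\For{$j=1,\dots,t$}{
$y\gets\sigma_j(x)$.\\
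\If{$xy$ is an edge of $H$}{
\lIf{$\Free(y,j-1)$}{\Return false}
}
}
\Return true.
\end{algorithm}

Correctness follows by induction on $t$, the case $t=0$ being clear. The first $t-1$ iterations are those of $\Free(x,t-1)$, so iteration $t$ is reached exactly when $x$ is free in $M_{t-1}$. That iteration returns false exactly when $R_t$ joins $x$ to a port that is also free in $M_{t-1}$.

Let $c_t(x)$ be the number of loop iterations performed by $\Free(x,t)$, including those in all recursive calls. Apart from its recursive call, an iteration takes constant time and at most one query to $G$, whether or not $xy$ is an edge. The running time is therefore $O(1+c_t(x))$.

\begin{lemma}\label{lem:cost}
If $x$ is a uniformly random port, independent of the rounds, then $\E[c_T(x)]\le T$.
\end{lemma}
\begin{proof}
Let $f_t(x)$ be $1$ if $x$ is free in $M_t$ and $0$ otherwise. Let $p_{xy}=\Pr[xy\in R_t]$. This does not depend on $t$, and $p_{xy}=p_{yx}$. With all sums ranging over ports, define
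\[
g_t(x)=1+\sum_y p_{xy}\,c_t(y),\qquad \Phi_t=\sum_x f_t(x)\,g_t(x).
\]

Condition on the first $t<T$ rounds, which determine $f_t$, $c_t$, and $g_t$. Drop the subscript $t$, write $\Delta$ for the change in round $t+1$, and write $\E'$ for the expectation over that round. If $x$ is already covered, neither $c(x)$ nor $f(x)$ changes. If $x$ is free, the oracle performs one more iteration. When $xy\in R_{t+1}$, this iteration also calls $\Free(y,t)$ at cost $c(y)$, and $x$ becomes covered if $y$ is free. Hence
\[
\E'[\Delta c(x)]=f(x)g(x),\qquad
\E'[\Delta f(x)]=-f(x)\sum_y p_{xy}f(y),\qquad
\E'[\Delta g(x)]=\sum_y p_{xy}f(y)g(y),
\]
where the third identity follows from the first and the definition of $g$.

Because $\Delta f(x)\le0\le\Delta g(x)$, the cross term $\Delta f(x)\,\Delta g(x)$ in $\Delta\Phi$ is never positive. So
\begin{align*}
\E'[\Delta\Phi]&\le\sum_x f(x)\,\E'[\Delta g(x)]+\sum_x g(x)\,\E'[\Delta f(x)]\\
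&=\sum_{x,y}p_{xy}f(x)f(y)\,g(y)-\sum_{x,y}p_{xy}f(x)f(y)\,g(x)\\
&=0,
\end{align*}
by exchanging $x$ and $y$ in one of the sums. Thus $\E\Phi_t\le\Phi_0=2n$ for all $t$.

Finally, the first identity says that $\Phi_t$ is the expected increase of $\sum_x c(x)$ in round $t+1$. Since $c_0=0$, we get $\E\sum_x c_T(x)=\sum_{t<T}\E\Phi_t\le2nT$. There are $2n$ ports, and the lemma follows.
\end{proof}

\section{The Estimator for Maximum Path Cover}\label{sec:est}

A \emph{trial} draws fresh pairs $(s_1,b_1),\dots,(s_T,b_T)$ and a uniform port $x$. Its outcome is $1$ if $\Free(x,T)$ is false, and $0$ otherwise. Since $M$ covers $2|M|$ of the $2n$ ports, the outcome has mean $\E|M|/n$.

\begin{algorithm}[H]
\caption{Estimator for maximum path cover.}\label{alg:est}
Let $K=\lceil5/\eps\rceil$ and $r=2K^2$, and let $L$ be the least odd integer that is at least $8a\ln n$.\\
Run $L$ independent \emph{batches} of $r$ trials each. The value of a batch is $n$ times its average outcome. If a batch exceeds $8rT$ loop iterations in total, stop it and give it value $0$.\\
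\Return $\tilde\rho=Z-3n/K$, where $Z$ is the median of the $L$ values.
\end{algorithm}

\begin{theorem}\label{thm:main}
Given adjacency matrix access to $G$, Algorithm~\ref{alg:est} always runs in $O(n\log n\cdot\eps^{-3}\log(1/\eps))$ time, and with probability at least $1-n^{-a}$ its output satisfies
\[
\tfrac12\rho(G)-\eps n\ \le\ \tilde\rho\ \le\ \rho(G).
\]
\end{theorem}
\begin{proof}
A batch takes $O(rT)$ time, including its random draws. The total is $O(LrT)=O(n\log n\cdot K^3\log K)$.

Consider a batch run to completion. By Lemma~\ref{lem:cost} and Markov's inequality, it exceeds $8rT$ iterations with probability at most $1/8$. Its average outcome has variance at most $\frac1{4r}=\frac1{8K^2}$. By Chebyshev's inequality, this average differs from $\E|M|/n$ by more than $1/K$ with probability at most $1/8$. So each of the $L$ values is within $n/K$ of $\E|M|$ with probability at least $3/4$. By Hoeffding's inequality, the same holds for their median except with probability $e^{-L/8}\le n^{-a}$. In that case Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
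\[
\tilde\rho\le\E|M|-\frac{2n}K\le\rho
\qquad\text{and}\qquad
\tilde\rho\ge\E|M|-\frac{4n}K\ge\frac\rho2-\frac{5n}K\ge\frac\rho2-\eps n.\qedhere
\]
\end{proof}

This completes the proof of the main theorem. The remaining sections apply it.

\section{The Estimator for (1,2)-TSP}

In this section and the next we assume $n\ge2/\eps$. On smaller instances, the $3/2$-approximation algorithm of Christofides~\cite{Chr76} runs in $\poly(1/\eps)$ time.

\begin{observation}\label{obs:tour}
In both $(1,2)$-TSP and graphic TSP, $\rho\ge2n-1-\tau$.
\end{observation}
\begin{proof}
If an optimal tour has $k$ steps of length one, then $\tau\ge k+2(n-k)$. After at most one of these steps is removed, they form a path cover. So $\rho\ge k-1\ge2n-\tau-1$.
\end{proof}

\begin{theorem}\label{thm:12}
For $(1,2)$-TSP, one can compute in $O(n\log n\cdot\poly(1/\eps))$ time a number $\tilde\tau$ such that w.h.p.\ $\tau\le\tilde\tau\le(\frac32+\eps)\tau$.
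\end{theorem}
\begin{proof}
Compute $\tilde\rho$ with accuracy $\eps/2$ and return $\tilde\tau=2n-\tilde\rho$. A maximum path cover has $n-\rho$ paths, counting isolated vertices. Joining them into a tour shows $\tau\le\rho+2(n-\rho)\le\tilde\tau$. By Observation~\ref{obs:tour},
\[
\tilde\tau\le2n-\frac\rho2+\frac{\eps n}2\le n+\frac\tau2+\frac12+\frac{\eps n}2\le\Bigl(\frac32+\eps\Bigr)\tau.\qedhere
\]
\end{proof}

\section{The Estimator for Graphic TSP}

Let $B$ be the number of bridges of $G$. As in~\cite{BRRS}, we use the following published bound, and we estimate $B$ by testing edges at vertices of low degree.

\begin{proposition}[{\cite[Lemma 2.11]{CKK20}}]\label{prop:ckk}
If a connected graph on $n$ vertices has a matching $N$ that contains no bridge, then its graphic TSP cost is at most $2n-\frac23|N|$.
\end{proposition}

\begin{lemma}\label{lem:bridges}
With distance queries, one can compute in $O(\eps^{-3}n\log n)$ time a number $\tilde B$ such that w.h.p.\ $B\le\tilde B\le B+\eps n$.
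\end{lemma}
\begin{proof}
We first claim that an edge $vu$ is not a bridge if and only if some vertex $x$ and some neighbor $w\ne u$ of $v$ satisfy
\begin{equation}\label{eq:test}
d(x,w)\le d(x,u)\le d(x,v).
\end{equation}
If $vu$ is a bridge, the second inequality puts $x$ on the side of $u$. Then $d(x,w)=d(x,u)+2$, and the first inequality fails. Suppose instead that $vu$ is not a bridge. The set $S=\{x:d(x,u)\le d(x,v)\}$ contains $u$ but not $v$, so some edge $xy$ other than $uv$ has $x\in S$ and $y\notin S$. If $y=v$, take $w=x$. Otherwise let $w$ be the neighbor of $v$ on a shortest path from $v$ to $y$. Then $d(y,w)=d(y,v)-1\le d(y,u)-2$, so $w\ne u$ and $d(x,w)\le d(y,u)-1\le d(x,u)$. This proves the claim.

Fix a root, and let the parent of every other vertex be its lowest-numbered neighbor that is closer to the root. This defines a shortest-path tree, which contains every bridge. Call $v$ \emph{marked} if the edge to its parent is a bridge; there are $B$ marked vertices. If $v$ is marked, every path from the root to a non-parent neighbor of $v$ passes through $v$, so all such neighbors are children of $v$. With $D=\lceil2/\eps\rceil$, it follows that at most $n/D\le\eps n/2$ marked vertices have degree above $D$.

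Let $B'\in[B-\eps n/2,\,B]$ count the marked vertices of degree at most $D$. Given $v$, we find its neighbors and its parent in $O(n)$ time. If its degree is at most $D$, we test~\eqref{eq:test} in $O(Dn)$ time. By Hoeffding's inequality, $O(\eps^{-2}\log n)$ uniform samples of $v$ estimate $B'$ within $\eps n/4$ w.h.p. Adding $3\eps n/4$ to this estimate gives $\tilde B$.
\end{proof}

\begin{theorem}\label{thm:graphic}
For graphic TSP, one can compute in $O(n\log n\cdot\poly(1/\eps))$ time a number $\tilde\tau$ such that w.h.p.\ $\tau\le\tilde\tau\le(\frac{11}6+\eps)\tau$.
\end{theorem}
\begin{proof}
Compute $\tilde\rho$ and $\tilde B$ with accuracy $\eps$ and return $\tilde\tau=2n-(\tilde\rho-\tilde B)/3$. A maximum path cover has at least $\rho-B$ edges that are not bridges, and these split into two matchings. Applying Proposition~\ref{prop:ckk} to the larger one gives $\tau\le2n-(\rho-B)/3\le\tilde\tau$.

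An optimal tour expands into a closed walk of length $\tau$ through all vertices of $G$. This walk uses at least $n-1$ distinct edges and crosses every bridge at least twice, so $B\le\tau-n+1$. Together with Observation~\ref{obs:tour}, this gives
\[
\tilde\tau\le2n-\frac\rho6+\frac B3+\frac{2\eps n}3\le\frac{4n}3+\frac\tau2+\frac12+\frac{2\eps n}3\le\Bigl(\frac{11}6+\eps\Bigr)\tau.\qedhere
\]
\end{proof}

\end{document}
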